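\documentclass[a4paper,12pt]{amsart}
\usepackage{hyperref}
\usepackage{amsmath,amsthm,amssymb}

\title[Lipschitz homotopy convergence via a flow of pairs]{Lipschitz homotopy convergence of Alexandrov spaces via a flow of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newcommand{\step}[1]{\medskip\noindent\textit{#1.}}
\newcommand{\dLH}[1]{d_{#1\text{-}\mathrm{LH}}}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative Lipschitz homotopy stability theorem of Fujioka, Mitsuishi, and Yamaguchi for noncollapsed Alexandrov spaces.
It rests on one explicit function on the square of the space, whose gradient flow makes any two nearby points collide.
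The proof gives effective constants and also covers the relative version for extremal subsets.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Mitsuishi and Yamaguchi \cite{MY} proved that the Lipschitz homotopy type of a compact Alexandrov space is stable under noncollapsing convergence.
Together with Fujioka \cite{FMY}, they later showed that the Lipschitz constants are uniform and that the homotopies are as short as the Gromov--Hausdorff distance, up to a uniform factor.
The purpose of this paper is to give a simpler proof of the latter theorem.

We begin with the terminology of \cite{FMY}.
A map $f:X\to Y$ between metric spaces is an \textit{$\epsilon$-approximation} if it changes every distance by less than $\epsilon$ and every point of $Y$ is at distance less than $\epsilon$ from $f(X)$.
It is a \textit{$(C,\epsilon)$-Lipschitz homotopy approximation} if, in addition, there are an $\epsilon$-approximation $g:Y\to X$ and homotopies
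\[F:X\times[0,\epsilon]\to X,\quad F':Y\times[0,\epsilon]\to Y\]
from $g\circ f$ to $1_X$ and from $f\circ g$ to $1_Y$, such that $f$, $g$, $F$, and $F'$ are all $C$-Lipschitz.
The infimum of those $\epsilon$ for which such an $f$ exists is denoted by $\dLH{C}(X,Y)$.

We write $\mathcal A(n,D,v)$ for the set of compact Alexandrov spaces of dimension $n$ and curvature $\ge-1$ whose diameter is at most $D$ and whose volume is at least $v>0$.

\begin{thm}[{\cite[1.1]{FMY}}]\label{thm:main}
There is $C=C(n,D,v)$ such that the following hold for all $M,M'\in\mathcal A(n,D,v)$.
\begin{enumerate}
\item If $0<d_\mathrm{GH}(M,M')<C^{-1}$, then
\[\dLH{C}(M,M')<Cd_\mathrm{GH}(M,M').\]
\item If $\epsilon<C^{-1}$, then every $\epsilon$-approximation $f:M\to M'$ is $C\epsilon$-close to a $(C,C\epsilon)$-Lipschitz homotopy approximation $\tilde f:M\to M'$.
\end{enumerate}
\end{thm}

In the case excluded from (1), the spaces are isometric and both sides vanish.
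The constant of \cite{FMY} comes from an argument by contradiction.
Ours is explicit, and grows at most polynomially in $v^{-1}$ for fixed $n$ and $D$ (Remark \ref{rem:const}).

\subsection{Strategy}

There are two proofs of Theorem \ref{thm:main} in \cite{FMY}.
Both start from Lipschitz contractible convex hulls \cite[3.1]{FMY}, which are obtained from strictly concave functions by two successive blow-up arguments.
The first proof goes on to construct stable good coverings and to establish a Lipschitz nerve theorem.
The second develops a Lipschitz version of Petersen's theorem \cite{Peter} through domination by polyhedra.
The recent proof of topological homotopy stability in \cite[7.15]{KLP} also passes through the nerve theorem.

We use none of these constructions.
Instead, we join nearby points by paths that depend on their endpoints in a Lipschitz way.

\begin{thm}\label{thm:path}
There is $L=L(n,D,v)\ge1$ such that every $M\in\mathcal A(n,D,v)$ admits a map
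\[\sigma:\{(x,y)\in M\times M\mid|xy|<L^{-1}\}\times[0,1]\to M\]
with $\sigma(x,y,0)=x$, $\sigma(x,y,1)=y$, and
\begin{equation}\label{eq:path}
|\sigma(x,y,t)\,\sigma(x',y',t')|\le L\bigl(|xx'|+|yy'|+|xy|\,|t-t'|\bigr).
\end{equation}
\end{thm}

These paths replace the straight segments of Euclidean space.
With them one turns an approximation into a Lipschitz map, one ball at a time, and connects any two nearby Lipschitz maps by a homotopy.
To construct them, we run the gradient flow on $M\times M$ of the function
\begin{equation}\label{eq:G}
G(x,y):=\frac1{\vol M}\int_M\min\{|xz|^2,|yz|^2\}\,dz.
\end{equation}
In a convex Euclidean domain, this flow pushes each of $x$ and $y$ away from the centroid of its Voronoi cell, and hence toward the wall between the two cells.
We show that in any $M\in\mathcal A(n,D,v)$, two nearby points collide within time proportional to their distance.
The path $\sigma(x,y,\cdot)$ is the union of the two trajectories.

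The overall plan is due to Grove and Petersen \cite{GP}.
For Riemannian manifolds, they used volume comparison to deform a neighborhood of the diagonal into the diagonal, and built maps by iterating the resulting paths.
Their deformation controls the lengths of the paths but not the Lipschitz constants.
The volume estimate in Lemma \ref{lem:gain} is a variant of theirs.
A Lipschitz deformation into the diagonal, given by the gradient flow of a distance function, appears in \cite{MY} and \cite[7.2, 7.3]{FMY}, but only for pairs of $(n,\delta)$-strained points.
The averaging of distance functions goes back to Perelman \cite{Per}.
The argument closest to our Section \ref{sec:path} is that of Fujioka \cite[Appendix A]{F}, who retracts a neighborhood of an extremal subset by the gradient flow of such an average (note that the diagonal is extremal in the symmetric square of $M$).
Collisions under a gradient flow on a power of a space were also used by Ba\v c\'ak and Kovalev \cite{BK} for Hadamard spaces.
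The contribution of this paper is the function \eqref{eq:G}, which treats singular and regular points alike, and the resulting direct route to Theorem \ref{thm:main}.

\subsection{Modification}

The same construction yields the relative version of the main theorem.

\begin{thm}[cf.\ {\cite[1.6]{FMY}}]\label{thm:ext}
In Theorem \ref{thm:main}(2), let $E\subset M$ and $E'\subset M'$ be extremal subsets with
\[f(E)\subset B(E',\epsilon),\quad E'\subset B(f(E),\epsilon).\]
After enlarging $C=C(n,D,v)$, one can arrange that $\tilde f$ sends $E$ into $E'$, its homotopy inverse sends $E'$ into $E$, and the two homotopies preserve $E$ and $E'$, respectively.
\end{thm}

We do not address the other results of \cite{FMY}, such as the existence of convex hulls, the theorem for general metric spaces, or the gluing with an almost isometry.

\step{Organization}
Section \ref{sec:pre} lists the standard facts that we use.
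Theorem \ref{thm:path} is proved in Section \ref{sec:path}.
In Section \ref{sec:approx} we approximate discontinuous maps by Lipschitz maps, and in Section \ref{sec:main} we deduce Theorem \ref{thm:main}.
Section \ref{sec:ext}, which is not needed for the main theorem, contains the proof of Theorem \ref{thm:ext}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $|xy|$ for distance, $\dist_A$ for the distance function from a set $A$, and $B(A,r)$ for the open $r$-neighborhood of $A$.
The volume $\vol$ is the $n$-dimensional Hausdorff measure, normalized to agree with the Lebesgue measure on $\mathbb R^n$.
A product with a time interval carries the sum metric, as in \cite{FMY}.
All other products carry the $L_2$ metric; thus $M\times M$ is an Alexandrov space of curvature $\ge-1$ whenever $M$ is.
Throughout the paper,
\[\lambda:=2(1+D),\qquad\eta:=\frac{vD}{2^{n+1}\sinh^nD}.\]

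\subsection{Comparison geometry}

The following facts can be found in \cite{BGP} and \cite[Ch.\ 10]{BBI}.
Let $M\in\mathcal A(n,D,v)$.

\step{Semiconcavity}
A function $h$ is \textit{$\lambda$-concave} if $h\circ\gamma(t)-\lambda t^2/2$ is concave for every unit-speed shortest path $\gamma$.
Let $A$ be a closed subset of an Alexandrov space of curvature $\ge-1$, and suppose that $\dist_A\le D$ everywhere.
Then $\dist_A^2$ is $2D$-Lipschitz and $\lambda$-concave, by triangle comparison and the inequality $2r\coth r\le2(1+r)$.
If the space has boundary, this also holds on its double, as the convention of \cite{Pet} requires, since $\dist_A$ lifts to the distance function from the double of $A$.
Combining the $\lambda$-concavity of $\dist_z^2$ with the first variation inequality, we get
\begin{equation}\label{eq:hinge}
|zy|^2\le|zm|^2-2|zm||my|\cos\angle zmy+\frac\lambda2|my|^2
\end{equation}
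for any shortest paths $mz$ and $my$ in $M$.

\step{Tangent cones}
Fix $m\in M$ and choose a shortest path from $m$ to each $z\in M$.
Let $\log_mz$ be the vector of length $|mz|$ in the tangent cone $T_m$ that points along this path.
Hinge comparison gives
\begin{equation}\label{eq:log}
|zz'|\le\frac{\sinh D}{D}\,|\log_mz\ \log_mz'|.
\end{equation}
If $m$ is an interior point of a shortest path, then $T_m$ splits as $\mathbb R\times Y$, where the $\mathbb R$-factor is tangent to the path and $Y$ is a nonnegatively curved cone of dimension $n-1$.
Such a cone admits a noncontracting map to $\mathbb R^{n-1}$ that preserves the distance to the origin (\cite[\S10.6]{BBI}; this is trivial for $n\le2$).

\step{Packing}
By the Bishop--Gromov inequality, there is an integer $K=K(n)$ such that for $\epsilon\le1$, any ball of radius $3\epsilon$ in $M$ contains at most $K$ points with mutual distances $\ge\epsilon$.

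\subsection{Gradient flows}

We need only the basic distance estimates for gradient flows.
Below, $d^+/dt$ denotes the upper right derivative.

\begin{prop}[{\cite[2.1.2, 2.1.4]{Pet}}]\label{prop:flow}
Let $h$ be an $\ell$-Lipschitz $\lambda$-concave function on a compact Alexandrov space $X$.
Its gradient flow $\Phi_t:X\to X$ is defined for all $t\ge0$, and for any $p,q\in X$ it satisfies
\begin{gather}
|\Phi_t(p)\,\Phi_{t'}(q)|\le e^{\lambda t}|pq|+\ell\,|t-t'|,\label{eq:lip}\\
\frac{d^+}{dt}|\Phi_t(p)\,q|^2\le2\bigl(h(\Phi_t(p))-h(q)\bigr)+\lambda|\Phi_t(p)\,q|^2.\label{eq:evi}
\end{gather}
\end{prop}

Here \eqref{eq:lip} is \cite[2.1.4(i)]{Pet} together with $|\nabla h|\le\ell$, and \eqref{eq:evi} is the derivative at time zero of \cite[2.1.4(ii)]{Pet} for the curve starting at $\Phi_t(p)$.

\section{Lipschitz paths between nearby points}\label{sec:path}

In this section we prove Theorem \ref{thm:path}.
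Fix $M\in\mathcal A(n,D,v)$ and define $G$ by \eqref{eq:G}.
For each $z$, the integrand is the squared distance from $(x,y)$ to the subset $(\{z\}\times M)\cup(M\times\{z\})$ of $M\times M$.
Hence $G$ is $2D$-Lipschitz and $\lambda$-concave.
Let $\Phi_t$ be its gradient flow, and write
\[(x_t,y_t):=\Phi_t(x,y).\]

We first show that $G$ increases by a linear amount when two nearby points are moved to their midpoint.
This is the only use of the lower volume bound.

\begin{lem}\label{lem:gain}
Let $m$ be the midpoint of a shortest path from $x$ to $y$, and let $s:=|xy|>0$.
Then
\[G(m,m)-G(x,y)\ge\frac\eta2s-\frac\lambda8s^2.\]
\end{lem}

\begin{proof}
Split $T_m=\mathbb R\times Y$ along the shortest path, and let
\[u(z):=|mz|\cos\angle zmy=-|mz|\cos\angle zmx\]
be the $\mathbb R$-coordinate of $\log_mz$.
Applying \eqref{eq:hinge} to both $x$ and $y$, we obtain
\[w(z):=|mz|^2-\min\{|xz|^2,|yz|^2\}+\frac\lambda8s^2\ \ge\ s|u(z)|.\]
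In particular, $w\ge0$, and $|u|\le\eta$ on the closed set $Z:=\{w\le\eta s\}$.

Compose $\log_m$ with the noncontracting map $\mathbb R\times Y\to\mathbb R\times\mathbb R^{n-1}$.
This sends $Z$ into the box $[-\eta,\eta]\times[-D,D]^{n-1}$.
By \eqref{eq:log}, the composition is injective and its inverse is $(\sinh D/D)$-Lipschitz.
Therefore
\[\vol Z\le\left(\frac{\sinh D}D\right)^n2^n\eta D^{n-1}=\frac v2\le\frac{\vol M}2.\]
It follows that the mean value of $w$ is at least $\eta s/2$.
This mean value is $G(m,m)-G(x,y)+\lambda s^2/8$.
\end{proof}

\begin{lem}\label{lem:collide}
If $|xy|<\eta/\lambda$, then $x_T=y_T$ for $T:=4|xy|/\eta$.
\end{lem}

\begin{proof}
The function $s(t):=|x_ty_t|$ is Lipschitz by \eqref{eq:lip}.
Let $t$ be a point of differentiability with $0<s(t)<\eta/\lambda$.
Take a midpoint $m$ of $x_t$ and $y_t$, and put $\mathbf m:=(m,m)$.
For every $\tau\ge0$ we have
\[\frac12s(\tau)^2\le|x_\tau m|^2+|y_\tau m|^2=|\Phi_\tau(x,y)\,\mathbf m|^2,\]
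with equality at $\tau=t$.
Thus \eqref{eq:evi} and Lemma \ref{lem:gain} give, at time $t$,
\[ss'\le2\bigl(G(x_t,y_t)-G(m,m)\bigr)+\frac\lambda2s^2\le-\eta s+\frac{3\lambda}4s^2\le-\frac\eta4s.\]
Hence $s'\le-\eta/4$ almost everywhere on the open set $\{0<s<\eta/\lambda\}$.
Since $s(0)<\eta/\lambda$, this implies $s(t)\le\max\{s(0)-\eta t/4,\,0\}$ for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Set
\[L:=e^4+\frac{16D+\lambda}\eta.\]
For $|xy|<L^{-1}<\eta/\lambda$ and $T=4|xy|/\eta$, define
\[
\sigma(x,y,t):=
\begin{cases}
x_{2tT} & 0\le t\le1/2\\
y_{2(1-t)T} & 1/2\le t\le1.
\end{cases}
\]
The two formulas agree at $t=1/2$ by Lemma \ref{lem:collide}, so this is a path from $x$ to $y$.
By \eqref{eq:lip}, it is Lipschitz in $t$ with constant $4DT\le L|xy|$.
Now fix $t$, and let $(x',y')$ be another pair, with corresponding time $T'$.
Since $\lambda T<4$, \eqref{eq:lip} gives
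\begin{align*}
|\sigma(x,y,t)\,\sigma(x',y',t)|&\le e^4(|xx'|+|yy'|)+2D|T-T'|\\
&\le(e^4+8D/\eta)(|xx'|+|yy'|).
\end{align*}
These two estimates prove \eqref{eq:path}.
\end{proof}

\section{Approximation by Lipschitz maps}\label{sec:approx}

Let $L$ be the constant of Theorem \ref{thm:path} and $K$ the packing constant of Section \ref{sec:pre}.
Put $A:=(3L)^K$.

\begin{prop}\label{prop:approx}
Let $M,M'\in\mathcal A(n,D,v)$, $0<\epsilon\le1$, and $0<\delta\le A^{-1}$.
Let $f:M\to M'$ be a map, not necessarily continuous, such that
\[|f(x)f(y)|\le\delta\quad\text{whenever}\quad|xy|<3\epsilon.\]
Then $f$ is $A\delta$-close to an $(A^2\delta/\epsilon)$-Lipschitz map $\tilde f:M\to M'$.
\end{prop}

\begin{proof}
We make the map constant on one small ball after another.
Each step preserves the local Lipschitz continuity gained earlier, and each point is affected by at most $K$ steps.

Choose a maximal set $\{p_j\}_{j=1}^N\subset M$ with mutual distances $\ge\epsilon$.
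The balls $B(p_j,\epsilon)$ cover $M$, and each point lies in at most $K$ of the balls $B_j:=B(p_j,3\epsilon)$.
Let $\chi_j:M\to[0,1]$ be an $\epsilon^{-1}$-Lipschitz function equal to $1$ on $B(p_j,\epsilon)$ and to $0$ outside $B(p_j,2\epsilon)$.
Using the paths $\sigma'$ of Theorem \ref{thm:path} in $M'$, define $f_0:=f$ and
\[
f_j(x):=
\begin{cases}
\sigma'(f_{j-1}(x),f(p_j),\chi_j(x)) & x\in B_j\\
f_{j-1}(x) & x\notin B_j.
\end{cases}
\]
We show that $\tilde f:=f_N$ has the required properties.

\step{Step 1}
We check by induction on $j$ that $f_j(x)$ is defined and
\[|f_j(x)f(x)|\le(3L)^k\delta,\]
where $k$ is the number of balls among $B_1,\dots,B_j$ that contain $x$.
Only the case $x\in B_j$ needs an argument.
Then $1\le k\le K$, and the induction hypothesis together with $|f(x)f(p_j)|\le\delta$ gives
\begin{equation}\label{eq:near}
|f_{j-1}(x)f(p_j)|\le2(3L)^{k-1}\delta<A\delta/L\le L^{-1}.
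\end{equation}
So $f_j(x)$ is defined.
By \eqref{eq:path}, its distance from the endpoint $f(p_j)$ is at most $2L(3L)^{k-1}\delta$.
Adding $\delta$ completes the induction.
In particular, $\tilde f$ is $A\delta$-close to $f$.

\step{Step 2}
Fix $x\in M$ and choose $i$ with $x\in B(p_i,\epsilon)$.
Then $f_i$ is constant near $x$.
Suppose that $j>i$ and that $f_{j-1}$ is $\Lambda$-Lipschitz near $x$.
If $x\notin B_j$, then $\chi_j$ vanishes near $x$, so $f_j=f_{j-1}$ there.
If $x\in B_j$, then \eqref{eq:path} and \eqref{eq:near} show that $f_j$ is $(L\Lambda+A\delta/\epsilon)$-Lipschitz near $x$.
The second case occurs at most $K$ times, and we start from $\Lambda=0$.
Hence $\tilde f$ is Lipschitz near $x$ with constant
\[(1+L+\dots+L^{K-1})A\delta/\epsilon\le A^2\delta/\epsilon.\]
Since $M$ is a length space, the same constant works globally.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

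\begin{proof}[Proof of Theorem \ref{thm:main}]
Set
\[C_1:=6A^2,\quad C_2:=2C_1+5,\quad C_3:=LC_2^2.\]
We first prove (2) for any $C\ge C_3$.
Let $f:M\to M'$ be an $\epsilon$-approximation with $\epsilon<C^{-1}$.

\step{Step 1}
For each $y\in M'$, choose $g(y)\in M$ with $|f(g(y))\,y|<\epsilon$.
Then $g$ changes distances by less than $3\epsilon$, and $|g(f(x))\,x|<2\epsilon$ for all $x\in M$.
Proposition \ref{prop:approx} applies to both $f$ and $g$ with $\delta=6\epsilon$.
It provides $C_1$-Lipschitz maps $\tilde f$ and $\tilde g$ that are $C_1\epsilon$-close to $f$ and $g$, respectively.

\step{Step 2}
By the triangle inequality, $\tilde f$ and $\tilde g$ are $C_2\epsilon$-approximations.
Moreover,
\begin{align*}
|\tilde g(\tilde f(x))\,x|&\le|\tilde g(\tilde f(x))\,g(\tilde f(x))|+|g(\tilde f(x))\,g(f(x))|+|g(f(x))\,x|\\
&<C_1\epsilon+(C_1+3)\epsilon+2\epsilon=C_2\epsilon,
\end{align*}
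and similarly $|\tilde f(\tilde g(y))\,y|<C_2\epsilon$.
Let $\sigma$ and $\sigma'$ be the paths of Theorem \ref{thm:path} in $M$ and $M'$.
Since $C_2\epsilon<L^{-1}$, we may define, for $0\le t\le C\epsilon$,
\[F(x,t):=\sigma\Bigl(\tilde g(\tilde f(x)),x,\frac t{C\epsilon}\Bigr),\quad F'(y,t):=\sigma'\Bigl(\tilde f(\tilde g(y)),y,\frac t{C\epsilon}\Bigr).\]
These are homotopies from $\tilde g\circ\tilde f$ to $1_M$ and from $\tilde f\circ\tilde g$ to $1_{M'}$.
By \eqref{eq:path},
\[|F(x,t)\,F(x',t')|\le L(C_1^2+1)|xx'|+\frac{LC_2}C|t-t'|\le C(|xx'|+|t-t'|),\]
and the same holds for $F'$.
This proves (2).

\step{Step 3}
Take $C:=4C_3$ and suppose that $0<d:=d_\mathrm{GH}(M,M')<C^{-1}$.
There is a $3d$-approximation from $M$ to $M'$, and $3d<C_3^{-1}$.
Applying (2) with the constant $C_3$, we get
\[\dLH{C}(M,M')\le\dLH{C_3}(M,M')\le3C_3d<Cd.\]
This proves (1).
\end{proof}

\begin{rem}\label{rem:const}
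For $v\le1$ we have $L\le c(n,D)v^{-1}$.
Hence the above constant satisfies $C\le c'(n,D)v^{-(4K+1)}$, where $K$ depends only on $n$.
\end{rem}

\section{Proof of Theorem \ref{thm:ext}}\label{sec:ext}

Extremal subsets were introduced in \cite{PP}.
By \cite[4.1.1, 4.1.2]{Pet}, a closed subset $E$ of an Alexandrov space is \textit{extremal} if it satisfies either of the following equivalent conditions:
\begin{enumerate}
\item $E$ is invariant under the gradient flow of every semiconcave function;
\item for every point $q$, the differential $d_p\dist_q^2$ is nonpositive at each local minimum point $p$ of $\dist_q^2|_E$.
\end{enumerate}
Condition (2) is usually stated for $q\notin E$.
This makes no difference: the case $q=p$ is trivial, and otherwise one may replace $q$ by a point close to $p$ on a shortest path $qp$, which lies outside $E$.

\begin{proof}[Proof of Theorem \ref{thm:ext}]
A squared distance function on $M\times M$ is the sum of squared distance functions on the two factors.
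Hence $E\times E$ satisfies (2).
By (1) it is invariant under the flow of $G$, so $\sigma(x,y,t)\in E$ whenever $x,y\in E$.
The same is true of $\sigma'$ and $E'$.

Let $g$ be as in Section \ref{sec:main}.
The assumption implies $g(E')\subset B(E,3\epsilon)$, and therefore
\[f(B(E,3\epsilon))\subset B(E',5\epsilon),\quad g(B(E',3\epsilon))\subset B(E,9\epsilon).\]
Moving values by less than $9\epsilon$, we obtain maps $f^*$ and $g^*$ with
\[f^*(B(E,3\epsilon))\subset E',\quad g^*(B(E',3\epsilon))\subset E.\]
Apply Proposition \ref{prop:approx} to them with $\delta=24\epsilon$, and call the results $\tilde f$ and $\tilde g$.
If $x\in E\cap B_j$, then $f^*(p_j)\in E'$.
Thus every map in the inductive construction of $\tilde f$ sends $E$ into $E'$.
Likewise $\tilde g(E')\subset E$.

The maps $\tilde f$ and $\tilde g$ satisfy the conclusion of Step 1 in Section \ref{sec:main} with $C_1:=24A^2+9$.
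Step 2 applies with $C_2$ and $C_3$ enlarged accordingly.
The resulting homotopies follow the paths $\sigma$ and $\sigma'$, so they preserve $E$ and $E'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK}
M. Ba\v c\'ak and L. V. Kovalev, \textit{Lipschitz retractions in Hadamard spaces via gradient flow semigroups}, Canad. Math. Bull. \textbf{59} (2016); arXiv:1603.01836.

\bibitem{BBI}
D. Burago, Yu. Burago, and S. Ivanov, \textit{A course in metric geometry}, Grad. Stud. Math. \textbf{33}, Amer. Math. Soc., 2001.

\bibitem{BGP}
Yu. Burago, M. Gromov, and G. Perelman, \textit{A. D. Alexandrov spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992), no. 2, 1--58.

\bibitem{F}
T. Fujioka, \textit{Regular points of extremal subsets in Alexandrov spaces}, J. Math. Soc. Japan \textbf{74} (2022); arXiv:1905.05480.

\bibitem{FMY}
T. Fujioka, A. Mitsuishi, and T. Yamaguchi, \textit{Lipschitz homotopy convergence of Alexandrov spaces II}, arXiv:2304.12515.

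\bibitem{GP}
K. Grove and P. Petersen, \textit{Bounding homotopy types by geometry}, Ann. of Math. (2) \textbf{128} (1988), 195--206.

\bibitem{KLP}
V. Kapovitch, N. Lebedeva, and A. Petrunin, \textit{Lectures on Alexandrov spaces with curvature bounded below}, arXiv:2607.12842.

\bibitem{MY}
A. Mitsuishi and T. Yamaguchi, \textit{Lipschitz homotopy convergence of Alexandrov spaces}, J. Geom. Anal. \textbf{29} (2019); arXiv:1704.08789.

\bibitem{Per}
G. Perelman, \textit{Elements of Morse theory on Aleksandrov spaces}, St. Petersburg Math. J. \textbf{5} (1994), 205--213.

\bibitem{PP}
G. Perelman and A. Petrunin, \textit{Extremal subsets in Aleksandrov spaces and the generalized Liberman theorem}, St. Petersburg Math. J. \textbf{5} (1994), 215--227.

\bibitem{Peter}
P. Petersen, \textit{A finiteness theorem for metric spaces}, J. Differential Geom. \textbf{31} (1990), 387--395.

\bibitem{Pet}
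A. Petrunin, \textit{Semiconcave functions in Alexandrov's geometry}, Surv. Differ. Geom. \textbf{11}, Int. Press, 2007, 137--201; arXiv:1304.0292.

\end{thebibliography}

\end{document}
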